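# An elementary proof of Looper's Bogomolov property for polynomials with a superattracting cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Looper proved that a polynomial with a finite superattracting periodic point and a non-archimedean place of bad reduction has only finitely many points of small canonical height in the maximal abelian extension of its ground field. We give a short, self-contained proof from one auxiliary polynomial, one Vandermonde determinant and the product formula. It uses no equidistribution, potential theory or Berkovich spaces. We also show by example that a condition on the value group is necessary. This condition is tacit in the original statement and automatic for number fields and function fields.

## 1. Introduction

A *product formula field* is a field $K$ with a set of inequivalent nontrivial absolute values $|\cdot|_u$ and weights $w_u>0$, such that each $x\in K^\times$ has $|x|_u=1$ for almost all $u$ and $\sum_u w_u\log|x|_u=0$. A non-archimedean place $v$ is *bad* for $f\in K[z]$ if the $v$-adic filled Julia set of $f$, the set of points with bounded orbit, is not a disc [L1, §2.1]. We write $f^n$ for the $n$-th iterate of $f$.

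**Theorem.** *Let $K$ be a product formula field. Let $f\in K[z]$, of degree at least $2$, have a finite superattracting periodic point and a non-archimedean bad place $v$. Suppose that $v$ is discrete or, more generally, that*

$$|K^\times|_v\ \text{ has no subgroup isomorphic to }\mathbb Z[1/p]\text{ for any prime }p.\tag{$*$}$$

*Then there is an $\epsilon>0$ such that only finitely many $P\in K^{\rm ab}$ satisfy $\hat h_f(P)<\epsilon$. In particular, $f$ has only finitely many preperiodic points in $K^{\rm ab}$.*

This is the main theorem of Looper [L1, Theorem 1.5], except that no condition on the value group is written there. Condition $(*)$ holds for all number fields and for all function fields, of any dimension and characteristic.

Some such condition is used tacitly in the proof of [L1, Corollary 3.2], where an accumulating sequence of radii is said to force unbounded ramification. It cannot be omitted. In §4 we give, for every prime $p$, a counterexample with value group $\mathbb Z[1/p]$. We use $(*)$ only at the same step, in Lemma 1(b).

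### Previous proofs

Looper's proof works on the Berkovich line. It applies the equidistribution theorem for small points [BR, Theorem 10.24] twice: once to force large local degrees, and once to place a positive proportion of conjugates in a small disc. It then compares discriminants with the transfinite diameters of the filled Julia sets at all places.

Over number fields, Ferraguti and Pagano [FP] recently proved the same conclusion for every rational map of degree at least $2$ not conjugate to a power map, a signed Chebyshev map or a CM Lattès map. Their result contains the number field case of the Theorem. Its proof uses Yuan's equidistribution theorem on $\mathbb P^1\times\mathbb P^1$, the Amoroso–Zannier congruences, and results of Pakovich and Beaumont classifying periodic curves. It does not treat function fields. Plessis and Sahoo [PS] have related results for extensions unramified at $v$.

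### What is new

The new ingredient is Lemma 2. It constructs a monic polynomial that is as small as we like on the filled Julia set with one circle removed. We take a product of Möbius factors with a common pole on that circle and multiply it by $f^n$. Superattraction makes $f^n$ cancel the pole exactly.

A single determinant estimate (Proposition 3) then replaces both uses of equidistribution and the transfinite diameter estimates. The only background needed is basic valuation theory, including Newton polygons and decomposition groups.

Several ideas are borrowed. The accumulating circles, and the idea of considering the orbit of a point under the decomposition group, are Looper's. Using commutativity to obtain the same estimate at all places above $v$ goes back to Amoroso and Dvornicich [AD]. Rewriting a Vandermonde determinant in a basis built from iterates is due to Baker [Ba] and Benedetto [Be]. No result of these papers is used.

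## 2. Notation and normalization

Extend each $|\cdot|_u$ to $\bar K$, and write $|\cdot|=|\cdot|_v$. Let $G=\operatorname{Aut}(\bar K/K)$, and let $\operatorname{avg}_\sigma$ denote the average over $\sigma\in G$. Every quantity we average depends only on the restriction of $\sigma$ to a finite normal extension, so these are finite averages. The product formula, applied to the norm of $x$, gives

$$\sum_u w_u\operatorname{avg}_\sigma\log|\sigma x|_u=0\qquad(x\in\bar K^\times).\tag{1}$$

With $d=\deg f$, the Weil height and the canonical height are

$$h(x)=\sum_u w_u\operatorname{avg}_\sigma\log^+|\sigma x|_u,\qquad \hat h_f(x)=\lim_{n\to\infty} d^{-n}h(f^n(x)).$$

A finite extension $K'/K$ is a product formula field with the same height $h$: divide $w_u$ among the places above $u$ in proportion to the number of embeddings inducing them. We have $K^{\rm ab}\subseteq K'^{\,\rm ab}$. Condition $(*)$ persists, since the value group grows by finite index. So we may enlarge $K$ in this way, replace $f$ by an iterate, and conjugate by an affine map, to get

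$$f(z)=c_dz^d+\dots+c_2z^2,\qquad c_d=1.$$

Let $R$ be the largest $v$-adic absolute value of a root of $f$. Then $R>1$, for otherwise $f$ would have $v$-integral coefficients and its filled Julia set would be the unit disc.

The function $\log^+|f(x)|_u-d\log^+|x|_u$ is bounded on $\bar K$, and is identically zero for almost all $u$. By telescoping, the limit $\lambda_u(x)=\lim d^{-n}\log^+|f^n(x)|_u\ge0$ exists and satisfies

$$\lambda_u(f(x))=d\,\lambda_u(x),\qquad \bigl|\lambda_u(x)-\log^+|x|_u\bigr|\le\kappa_u,\tag{2}$$

with constants $\kappa_u$ that vanish for almost all $u$. We take $\kappa_u\ge1$ at the finitely many archimedean places, and put $\kappa=\sum_u w_u\kappa_u$. It follows from (2) that

$$\hat h_f(x)=\sum_u w_u\operatorname{avg}_\sigma\lambda_u(\sigma x).\tag{3}$$

Finally, if $|x|>R$ then $|f(x)|=|x|^d$, and hence $\lambda_v(x)=\log|x|$.

## 3. The proof

All circles and discs are subsets of $\bar K$, taken with respect to $|\cdot|$.

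### A sequence of circles

**Lemma 1.** *There are radii $\rho_1>\rho_2>\dots>0$ with the following properties.*

*(a) The circle $|z|=\rho_k$ contains points $a_k$ and $y_k$ with $f^k(a_k)=0$ and $|f^k(y_k)|>R$.*

*(b) For every integer $m\ge1$ there is a $k$ with $\rho_k^m\notin|K^\times|$.*

*Proof.* Let $M(t)=\max_i|c_i|t^i$ for $t>0$. All exponents are at least $2$, so $M(t)/t$ increases strictly and continuously from $0$ to $\infty$. Thus $M$ has a unique fixed point $\rho_\infty>0$, and $\rho_\infty<R$ because $M(R)=R^d>R$. Put

$$\rho_1=R,\qquad \rho_{k+1}=M^{-1}(\rho_k).$$

This sequence decreases strictly to $\rho_\infty$.

(a) Let $y\ne0$. By the Newton polygon, a smallest root of $f(z)-y$ has absolute value $\min_{c_i\neq0}|y/c_i|^{1/i}=M^{-1}(|y|)$. Let $a_1$ be a root of $f$ with $|a_1|=R$, and let $y_1$ be a smallest preimage of $a_1^d$ under $f$. Inductively, let $a_{k+1}$ and $y_{k+1}$ be smallest preimages of $a_k$ and $y_k$. Then $|a_k|=|y_k|=\rho_k$, while $f^k(a_k)=0$ and $|f^k(y_k)|=R^d>R$.

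(b) If $v$ is discrete this is clear, since the numbers $\rho_k^m$ accumulate at $\rho_\infty^m>0$. In general, $M$ agrees with a single monomial $|c_\ell|t^\ell$, with $\ell\ge2$, just to the right of $\rho_\infty$. So $\rho_k/\rho_{k+1}=(\rho_{k+1}/\rho_{k+2})^\ell$ for large $k$. If every $\rho_k^m$ lay in $|K^\times|$, the $m$-th powers of these ratios would generate a copy of $\mathbb Z[1/\ell]$ there, contrary to $(*)$. ∎

### The auxiliary polynomial

**Lemma 2.** *Let $k\ge1$ and $A>0$. For every sufficiently large $n$ there are a monic $Q\in\bar K[z]$ of degree $d^n$ and a constant $C$ such that*

$$\log|Q(x)|\le C\lambda_v(x)-A\qquad\text{for all }x\in\bar K\text{ with }|x|\ne\rho_k.$$

*Proof.* The set $X=\{x:|f^k(x)|\le R\}$ is a finite union of closed discs. Indeed, let $b$ be a root of $f^k$, and let $b'$ run over all its roots with multiplicity. Then

$$|f^k(x)|\le\prod_{b'}\max(|x-b|,|b-b'|),$$

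with equality when $b$ is a root nearest to $x$. So $X$ is the union of the discs $|z-b|\le t_b$, where $t_b>0$ is defined by $\prod_{b'}\max(t_b,|b-b'|)=R$.

Put $a=a_k$. If one of these discs contains $a$, its radius is less than $|y_k-a|\le\rho_k$, because $y_k\notin X$. Such a disc is therefore contained in the circle $|z|=\rho_k$, and we discard it. Number the remaining discs $D_i=\{|z-b_i|\le t_i\}$, for $1\le i\le r$, so that

$$|b_1-a|\ge|b_2-a|\ge\dots\ge|b_r-a|.$$

On $D_j$ we have $|z-a|=|b_j-a|$. Hence the function $\varphi_i=(z-b_i)/(z-a)$ is bounded on every $D_j$, and

$$|\varphi_i|\le1\ \text{ on }D_1,\dots,D_{i-1},\qquad |\varphi_i|\le \frac{t_i}{|b_i-a|}<1\ \text{ on }D_i.$$

So we can choose positive integers $m_1,\dots,m_r$ in turn, with $m_i$ so large that $\log|\varphi_1^{m_1}\cdots\varphi_i^{m_i}|\le-A-\kappa_v$ on $D_i$. The later factors do not spoil this bound. Thus $\varphi=\prod_i\varphi_i^{m_i}$ satisfies

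$$\log|\varphi(x)|\le-A-\kappa_v\qquad(x\in X,\ |x|\ne\rho_k).\tag{4}$$

Moreover $\varphi$ is bounded on the whole set $|z|\ne\rho_k$, since $|z-a|\ge\rho_k$ there.

Since $f^k(a)=0$ and $z^2$ divides $f$, the point $a$ is a zero of $f^n$ of order at least $2^{n-k}$ for $n\ge k$. So once $2^{n-k}\ge\sum m_i$, the product

$$Q(z)=f^n(z)\,\varphi(z)$$

is a monic polynomial of degree $d^n$. For $|x|\ne\rho_k$, (2) gives

$$\log|Q(x)|\le d^n\lambda_v(x)+\kappa_v+\log|\varphi(x)|.$$

If $x\in X$, then (4) gives the lemma for any $C\ge d^n$. If $x\notin X$, then $\lambda_v(x)\ge d^{-k}\log R>0$. The last two terms are bounded above, so the lemma holds for these $x$ too when $C$ is large enough. ∎

### Many small points must meet every circle

**Proposition 3.** *For each $k\ge1$ there are an integer $N=N_k$ and a number $\epsilon_k>0$ with the following property. If $x_1,\dots,x_N\in\bar K$ are distinct and all have canonical height less than $\epsilon_k$, then for some $\sigma\in G$ the numbers $|\sigma x_1|,\dots,|\sigma x_N|$ include all of $\rho_1,\dots,\rho_k$.*

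*Proof.* Put $\gamma_u=\kappa_u$ for $u\ne v$ and $\gamma_v=-A$, where $A>0$ is chosen so that $\sum_u w_u\gamma_u=-2$. Apply Lemma 2 with this $A$ to each of $\rho_1,\dots,\rho_k$, using a common degree $q=d^n$ and a common constant $C\ge q$. Choose an integer $m$ with

$$m>2+\kappa\,(q+\log(qm)),$$

and set $N=qm$ and $\epsilon_k=1/(CN)$.

Suppose the conclusion fails for $x_1,\dots,x_N$. Then for each place $u$ and each $\sigma\in G$ there is a monic polynomial $Q$ of degree $q$ with

$$\log|Q(\sigma x_i)|_u\le C\lambda_u(\sigma x_i)+\gamma_u\qquad(1\le i\le N).\tag{5}$$

For $u\ne v$, take $Q=f^n$ and use (2). For $u=v$, take the polynomial from Lemma 2 for one of the $k$ circles that contains none of the points $\sigma x_i$.

Let $V=\prod_{i<j}(x_j-x_i)\ne0$. The polynomials $z^sQ(z)^j$, for $0\le s<q$ and $0\le j<m$, are monic of degrees $0,1,\dots,N-1$. So column operations on the Vandermonde matrix give

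$$\sigma V=\det\bigl((\sigma x_i)^s\,Q(\sigma x_i)^j\bigr)_{i,\,(s,j)}.$$

By (2) and (5), the entry in row $i$ and column $(s,j)$ has $\log|\cdot|_u$ at most

$$CN\lambda_u(\sigma x_i)+q\kappa_u+j\gamma_u.$$

Each of the $N!$ terms of the determinant uses every row and every column once, and the sum of $j$ over all columns is $N(m-1)/2$. Adding the terms costs nothing at a non-archimedean place, and at most $\log N!\le\kappa_uN\log N$ at an archimedean one. Therefore

$$\frac1N\log|\sigma V|_u\le C\sum_i\lambda_u(\sigma x_i)+\kappa_u(q+\log N)+\frac{m-1}2\,\gamma_u.$$

Average over $\sigma$, multiply by $w_u$, and sum over $u$. By (1) and (3),

$$0\le C\sum_i\hat h_f(x_i)+\kappa(q+\log N)-(m-1)<2+\kappa(q+\log N)-m<0,$$

a contradiction. ∎

### Proof of the Theorem

We apply Proposition 3 twice.

Let $P\in K^{\rm ab}$ have $\hat h_f(P)<\epsilon_2$. The extension $L=K(P)$ of $K$ is Galois and abelian. Let $H\subseteq\operatorname{Gal}(L/K)$ be the decomposition group, consisting of the automorphisms that preserve $|\cdot|$. The points $\tau P$, for $\tau\in H$, are distinct and have the same canonical height as $P$. For every $\sigma\in G$, commutativity gives

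$$|\sigma\tau P|=|\tau\sigma P|=|\sigma P|.$$

So $\sigma$ sends all these points to a single circle, and their absolute values cannot include both $\rho_1$ and $\rho_2$. Proposition 3 gives $\#H<N_2$.

The group $H$ is the Galois group of the completion of $L$ over the completion $K_v$. Taking norms, we get $|x|^{\#H}\in|K_v^\times|=|K^\times|$ for all $x\in L^\times$, and hence $|x|^{N_2!}\in|K^\times|$. By Lemma 1(b) there is a $k$, independent of $P$, with $\rho_k^{N_2!}\notin|K^\times|$. Thus no conjugate of $P$ has absolute value $\rho_k$.

This holds for every $P\in K^{\rm ab}$ with $\hat h_f(P)<\epsilon_2$. By Proposition 3 again, fewer than $N_k$ points of $K^{\rm ab}$ have canonical height less than $\min(\epsilon_2,\epsilon_k)$. Preperiodic points have canonical height $0$, so the last assertion follows. ∎

## 4. The condition on the value group cannot be dropped

**Proposition 4.** *For every prime $p$, the Theorem without $(*)$ has a counterexample with $|K^\times|_v\cong\mathbb Z[1/p]$.*

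*Proof.* Let $K=\bigcup_n\mathbb F_p(t^{1/p^n})$ be the perfect closure of $\mathbb F_p(t)$. Each absolute value of $\mathbb F_p(t)$ extends uniquely to $K$, and each element of $K$ has a $p^n$-th power in $\mathbb F_p(t)$ for some $n$. So $K$ is a product formula field, both in our sense and in that of [L2, Definition 3.2]. Let $v$ be the place with $|t|>1$. Its value group is $|t|^{\mathbb Z[1/p]}$. Take

$$f(z)=z^{p^2}+tz^p=(z^p+t^{1/p}z)^p.$$

The point $0$ is a superattracting fixed point, and the nonzero roots of $f$ have absolute value $R=|t|^{1/(p^2-p)}>1$. Lemma 1(a), which does not use $(*)$, shows that the filled Julia set contains $0$ and $a_1$ but not $y_1$, although $|y_1|=|a_1|$. So it is not a disc, and $v$ is bad.

The map $f:\bar K\to\bar K$ is $\mathbb F_p$-linear and surjective, and its kernel has order $p$. Hence $W_n=\ker f^n$ has dimension $n$ over $\mathbb F_p$. For $x\in W_n\setminus W_{n-1}$, the vectors $x,f(x),\dots,f^{n-1}(x)$ form a basis of $W_n$.

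Each $\sigma\in G$ acts linearly on $W_n$ and commutes with $f$. Write $\sigma x=\sum_j\alpha_jf^j(x)$ with $\alpha_j\in\mathbb F_p$. Checking on the basis, we find $\sigma=\sum_j\alpha_jf^j$ on $W_n$. Any two such operators commute.

Since $K$ is perfect, $K(W_n)/K$ is Galois, and we have shown that it is abelian. Thus $K^{\rm ab}$ contains the infinite set $\bigcup_nW_n$ of preperiodic points. ∎

The fields $K(W_n)$ are the familiar Drinfeld module analogue of the Igusa tower.

## References

[AD] F. Amoroso and R. Dvornicich, *A lower bound for the height in abelian extensions*, J. Number Theory **80** (2000), 260–272.

[Ba] M. Baker, *A lower bound for average values of dynamical Green's functions*, Math. Res. Lett. **13** (2006), 245–257.

[BR] M. Baker and R. Rumely, *Potential Theory and Dynamics on the Berkovich Projective Line*, Math. Surveys Monogr. 159, AMS, 2010.

[Be] R. Benedetto, *Preperiodic points of polynomials over global fields*, J. Reine Angew. Math. **608** (2007), 123–153.

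[FP] A. Ferraguti and C. Pagano, *$K^{\rm ab}$ has the Bogomolov property for canonical heights*, arXiv:2609.24938 (2026).

[L1] N. R. Looper, *A Bogomolov property for the canonical height of maps with superattracting periodic points*, arXiv:2106.13003 (2021).

[L2] N. R. Looper, *Arakelov–Green's functions for dynamical systems on projective varieties*, arXiv:2404.06981 (2024).

[PS] A. Plessis and S. Sahoo, *Lower bounds for heights on some algebraic dynamical systems*, arXiv:2502.03039 (2025).
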